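\documentclass{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Cl}{Cl}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Varieties with ruled surface sections]{On the projective classification of varieties with ruled surface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex projective varieties whose general surface section has negative Kodaira dimension, in every dimension $n\geq 3$ and with arbitrary singularities. Apart from three kinds of fibred varieties, they all come from four infinite series and nine individual varieties by taking linear sections, cones and birational projections. No item of the list can be removed. This extends the classification of threefolds due to Ciliberto and Fontanari, and gives the optimal bounds for the degree and the codimension of the non--fibred varieties in each dimension.
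\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset \p^r$ be an irreducible, non--degenerate, complex projective variety of dimension $n\geq 3$, with $r\geq n+1$. We make no assumption on its singularities, and we do not ask that it be linearly normal. The aim of this paper is to determine all such $V$ whose general surface section has negative Kodaira dimension, i.e., is birationally ruled.

The question was first considered by Fano and by Morin, whose arguments have gaps. We refer to \cite{CiFo} for this history, and we quote Morin's claims from there. Campana and Flenner \cite{CF} used Mori theory to describe birationally the threefolds containing a smooth ruled surface as a Cartier divisor with ample normal bundle, and Mella \cite{Me} treated the nef and big case. Building on \cite{CF}, Ciliberto and Fontanari obtained the projective classification for $n=3$ \cite[Thms.~1.1 and 1.4]{CiFo}. For $n\geq 4$ they described the birational type of $V$ and settled some cases of the projective classification, leaving the general problem open.

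We solve this problem. A \emph{birational projection} of a variety is its image under a linear projection which is birational onto the image. The centre may be empty and it may meet the variety; if it does not meet it, the projection is \emph{external}. A \emph{Veronese cone} is a cone, with possibly empty vertex, over the Veronese surface in $\p^5$. Exponents in the weights of a weighted projective space denote repetitions.

\begin{theorem}\label{thm:main}
The general surface section of $V$ has negative Kodaira dimension if and only if one of the following happens. Either there is a dominant rational map $V\dashrightarrow Y$ such that:
\begin{itemize}
\item[(i)] $Y$ is a surface of negative Kodaira dimension and the general fibre is a linear space of dimension $n-2$; or
\item[(ii)] $Y$ is a curve and the general fibre is an irreducible quadric of dimension $n-1$; or
\item[(iii)] $Y$ is a curve and the general fibre is a Veronese cone of dimension $n-1$, or an external projection of it.
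\end{itemize}
Or $V$ is a birational projection of:
\begin{itemize}
\item[(iv)] a member of one of the following four series, on which the last $n-2$ coordinates cut out the anticanonical model of a smooth Del Pezzo surface:
\begin{itemize}
\item[(iv1)] cubic hypersurfaces in $\p^{n+1}$;
\item[(iv2)] complete intersections of two quadrics in $\p^{n+2}$;
\item[(iv3)] quartics in $\p(1^3,2^{n-1})$, embedded by $\O(2)$ with degree $8$ in $\p^{n+4}$;
\item[(iv4)] sextics in $\p(1^2,2,3^{n-1})$, embedded by $\O(3)$ with degree $9$ in $\p^{n+4}$;
\end{itemize}
\item[(v)] or a cone, with possibly empty vertex, over an integral linear section, of the expected dimension $\geq 2$, of one of the nine varieties $U_{d,q}$ below (the section may be $U_{d,q}$ itself). Here $x_i,y,w,t_i$ have weights $1,2,3,q$, and $U_{d,q}$ is embedded by $\O(q)$.
\end{itemize}
{\small
$$
\begin{array}{c|l|c|c|c}
 & & \dim & \deg & \text{span}\\ \hline
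U_{1,6} & \p(1,1,2,3) & 3 & 36 & \p^{22}\\
U_{2,4} & \p(1,1,1,2) & 3 & 32 & \p^{21}\\
U_{3,3} & \p^3 & 3 & 27 & \p^{19}\\
U_{1,5} & \{x_0t_0+x_1t_1+y^3+w^2=0\}\subset \p(1^2,2,3,5^2) & 4 & 25 & \p^{17}\\
U_{4,2} & \p^4 & 4 & 16 & \p^{14}\\
U_{2,3} & \{x_0t_0+x_1t_1+x_2t_2+y^2=0\}\subset \p(1^3,2,3^3) & 5 & 18 & \p^{15}\\
U_{1,4} & \{x_0^2t_0+x_0x_1t_1+x_1^2t_2+yt_3+w^2=0\}\subset \p(1^2,2,3,4^4) & 6 & 16 & \p^{14}\\
U_{3,2} & \{x_0t_0+x_1t_1+x_2t_2+x_3t_3=0\}\subset \p(1^4,2^4) & 6 & 12 & \p^{13}\\
U_{5,1} & \text{the Grassmannian } \mathbb G(1,4) & 6 & 5 & \p^{9}
\end{array}
$$}
\end{theorem}

The proof occupies \S\S\ref{sec:basic}--\ref{sec:fano}. We call \emph{fibred} the varieties in (i)--(iii). In \S\ref{sec:min} we show that the list cannot be shortened:

\begin{theorem}\label{thm:min}
Theorem \ref{thm:main} becomes false if one removes any of the cases (i)--(iii), any of the four series, or any of the nine varieties $U_{d,q}$.
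\end{theorem}

The four varieties $U_{1,5},U_{2,3},U_{1,4},U_{3,2}$ do not appear in \cite{CiFo}. Their general threefold sections are projections of threefolds listed there (see Remark \ref{rem:three}), but they themselves are not projections of anything else in our list. As a consequence we have the:

\begin{corollary}\label{cor:bounds}
Assume that the general surface section of $V$ has negative Kodaira dimension and that $V$ is not fibred. Then $\deg (V)\leq 36$ and $r\leq n+19$. If $n\geq 4$ and $\deg(V)>25$, then $V$ is a cone over its general threefold section. If $V$ is not a cone, the following bounds hold and are attained:
$$
\begin{array}{c|ccccc}
n & 3 & 4 & 5 & 6 & \geq 7\\ \hline
\deg(V)\leq & 36 & 25 & 18 & 16 & 9\\
r\leq & 22 & 17 & 15 & 14 & n+4
\end{array}
$$
For $n=3,4,5,6$ the bound on $r$ is attained only by $U_{1,6}$, $U_{1,5}$, $U_{2,3}$, $U_{1,4}$ respectively.
\end{corollary}

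Two assertions of Morin are proposed as problems in \cite[Remarks 6.3 and 6.9]{CiFo}. The second one says that a variety of dimension $n\geq 4$ with general threefold section $U_{2,4}$ is a cone. It follows from the corollary, since $U_{2,4}$ is not fibred (Lemma \ref{lem:test}). We prove the first one in \S\ref{sec:morin}, leaving aside only the classical case of rational or elliptic curve sections:

\begin{theorem}\label{thm:morin}
Let $n\geq 4$ and assume that the general curve section of $V$ has geometric genus at least $2$. Suppose that the general threefold section of $V$ is swept out by a $1$--dimensional family of irreducible quadric surfaces [resp.\ of Veronese surfaces or external projections of them]. Then $V$ is swept out by a family, parametrized by the same curve, of quadrics [resp.\ of Veronese cones or external projections of them] of dimension $n-1$.
\end{theorem}

Theorem \ref{thm:main} fails in every positive characteristic, see Remark \ref{rem:charp}.

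Our strategy is that of \cite{CF, Me, CiFo}, combined with Alexeev's use of Mori theory for movable linear systems \cite{Al}. Two steps are close to known results in higher dimension. The extremal contractions on which $K_X+(n-2)L$ is negative were described by Andreatta \cite{An} and Andreatta--Tasin \cite{AT}. The non--Gorenstein terminal Fano $n$--folds of index greater than $n-2$ were classified by Sano \cite{Sa}, in terms of weighted hypersurfaces of the shapes met in \S\ref{sec:fano}. We prove directly what we need of both, by showing that the surface section is still smooth at the end of the minimal model program. We also note that $U_{3,2}$ and $U_{4,2}$ occur in \cite[\S 9]{CD} as universal extensions of bicanonical curves of genus $4$ and $5$.

\section{Basic definitions}\label{sec:basic}

We use the language of \cite{KM}. We fix a desingularization $X_0\to V$ and we let $\L_0$ be the pull--back of the system of hyperplane sections, with class $L_0$. The intersection $F$ of $n-2$ general members of $\L_0$ is a smooth model of the general surface section of $V$. We say that $V$ is an \emph{R--variety} if $\kappa(F)=-\infty$, and we allow $n=2$ in this definition.

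\begin{lemma}\label{lem:stable}
Fibred varieties are R--varieties. Cones over an R--variety, birational projections of it, and its integral linear sections of the expected dimension $\geq 2$, are R--varieties.
\end{lemma}

\begin{proof}
In case (i) the surface $F$ is birational to $Y$, and in cases (ii) and (iii) it is covered by rational curves. The assertion on cones is clear.

In the two remaining cases, the general surface section of the new variety is birational to a $2$--dimensional component $T$ of $V\cap \Lambda$, for some linear space $\Lambda$ of codimension $n-2$. Move $\Lambda$ in a family over a smooth curve $B$, with general member a general linear space. The total space of the sections is locally defined in $V\times B$ by $n-2$ equations. So a component of it containing $T$ has dimension at least $3$, and dominates $B$. Thus $T$ is a component of a degeneration of ruled surfaces. By Matsusaka's theorem \cite[Thm.~IV.1.6]{Ko1}, applied after base change and normalization, $T$ is uniruled.
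\end{proof}

Let $S$ be a smooth Del Pezzo surface of degree $d=K_S^2$, and let $R_S=\bigoplus_m H^0(S,-mK_S)$. The following facts are classical. The ring $R_S$ is normal and Gorenstein, with Hilbert series $(1+(d-2)t+t^2)/(1-t)^3$. For $d=1,2,3,4$ it is the ring of a sextic in $\p(1,1,2,3)$, of a quartic in $\p(1,1,1,2)$, of a cubic in $\p^3$, of an intersection of two quadrics in $\p^4$, and $S$ avoids the singular points of the ambient space. For $d\geq 4$ it is generated in degree $1$ with quadratic relations. If $dq\geq 3$, then $-qK_S$ is very ample and normally generated (see \cite[Thm.~1.3]{GP}). If $dq\leq 2$, then $|-qK_S|$ is not birational.

For $dq\geq 3$, a \emph{variety of type $(d,q)$} is $X=\Proj (R)$, where $R$ is a finitely generated graded algebra, with $R_0=\CC$, having a regular sequence $z=(z_1,\ldots,z_{n-2})$ of elements of degree $q$ such that $R/(z)\cong R_S$ for some $S$ as above. Then $R$ is a normal domain, and its Veronese subring $R^{(q)}$ is generated by $R_q$, because the same is true modulo $z$. So $\O(q)$ embeds $X$ in $\p^r$ with $S$ as a linear section, and
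\begin{equation}\label{eq:inv}
\deg (X)=dq^2,\qquad r=\frac{dq(q+1)}2+n-2 .
\end{equation}
The general surface section of $X$ is a deformation of $S$, hence $X$ is an R--variety. Since $\dim (R_1)\geq 2$, the variety $X$ is covered by divisors of degree $dq$.

\section{The reduction theorem}\label{sec:red}

\begin{theorem}[The Reduction Theorem]\label{thm:red}
Let $V$ be an R--variety of dimension $n\geq 3$. Then $V$ is birational to a projective variety $X$, with $\QQ$--factorial terminal singularities, having a contraction $\phi:X\to Y$ of fibre type with $\rho(X/Y)=1$, such that the transform $\L$ of $\L_0$ and its class $L$ have these properties:
\begin{itemize}
\item[(1)] $-(K_X+(n-2)L)$ is $\phi$--ample;
\item[(2)] $L$ is Cartier and $\L$ has at most finitely many base points;
\item[(3)] the scheme theoretic intersection $S$ of $n-2$ general members of $\L$ is a smooth surface, birational to $F$ and contained in the smooth locus of $X$.
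\end{itemize}
\end{theorem}

\subsection{Preliminary results}
We will use the following two results.

\begin{itemize}
\item[(A)] If $(X_0,\Delta_0)$ is a projective $\QQ$--factorial klt pair and $K_{X_0}+\Delta_0$ is not pseudoeffective, then some $(K_{X_0}+\Delta_0)$--minimal model program ends with a Mori fibre space \cite[Cor.~1.3.3]{BCHM}.
\item[(B)] Let $H_1,\ldots, H_m$ be distinct prime divisors on $X$. If $(X,\sum H_i)$ has a log resolution on which all exceptional divisors have discrepancy $>-1$, then it is dlt \cite[Thm.~2.44]{KM}. In this case each component $S$ of $H_1\cap\dots\cap H_m$ is a normal log canonical centre of codimension $m$, and the different in the adjunction formula $(K_X+\sum H_i)_{|S}=K_S+{\rm Diff}$ is effective \cite[Thms.~4.16 and 4.19]{Ko2}.
\end{itemize}

\subsection{Proof of the reduction theorem}

\emph{Step 1: the model $X$.} The surface $F$ is covered by curves on which $K_F=(K_{X_0}+(n-2)L_0)_{|F}$ is negative. As $F$ varies these curves sweep out $X_0$, so $K_{X_0}+(n-2)L_0$ is not pseudoeffective. Take $N>2(n-2)$ general members $D_j$ of $\L_0$ and set $\Delta_0=\frac{n-2}N\sum D_j$. This divisor has simple normal crossings and coefficients $<\frac12$, so all exceptional divisors over $X_0$ have positive discrepancy for $(X_0,\Delta_0)$. By (A) we get a birational contraction $X_0\dashrightarrow X$ and a Mori fibre space $\phi:X\to Y$ satisfying (1). Let $\Delta$ be the image of $\Delta_0$.

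No $D_j$ is contracted, since otherwise $L\sim 0$. So the contracted divisors have discrepancy $0$ for $(X_0,\Delta_0)$. Discrepancies do not decrease along the program, and they increase for contracted divisors \cite[Lemma 3.38]{KM}. Hence $a(E,X,\Delta)>0$ for every exceptional divisor $E$ over $X$. In particular $X$ is terminal.

Let $g:\tilde X\to X$ be a desingularization dominating $X_0$, such that $\Exc(g)$ is a simple normal crossings divisor. Let $\tilde H_1,\ldots,\tilde H_{n-2}$ be general members of the pull--back of $\L_0$, which is base point free. Set $H_i=g_*\tilde H_i$ and $\tilde F=\bigcap \tilde H_i$. Then
\begin{equation}\label{eq:disc}
K_{\tilde X}+\sum \tilde H_i=g^*\Big(K_X+\sum H_i\Big)+\sum c_EE ,
\end{equation}
where $E$ runs over the components of $\Exc(g)$. The pull--back $\tilde \Delta$ of $\Delta_0$ is effective and $\QQ$--linearly equivalent to $\sum\tilde H_i$. So \eqref{eq:disc} holds with the same $c_E$ if we replace $\sum \tilde H_i$ and $\sum H_i$ with $\tilde\Delta$ and $\Delta$. Therefore $c_E\geq a(E,X,\Delta)>0$ for all $E$.

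\emph{Step 2: the reduced intersection is smooth.} By \eqref{eq:disc} we can apply (B). The log canonical centres of $(X,\sum H_i)$ are the images of the intersections of the $\tilde H_i$, and none of these lies in $\Exc(g)$. Hence the set $\bigcap H_i$ is the normal surface $S=g(\tilde F)$, and $\tilde F\to S$ is birational. Restricting \eqref{eq:disc} to $\tilde F$ we find
$$
K_{\tilde F}=g^*(K_S+{\rm Diff})+\sum c_EE_{|\tilde F},\qquad {\rm Diff}=-g_*\Big(\sum c_EE_{|\tilde F}\Big).
$$
Since ${\rm Diff}\geq 0$ and $c_E>0$, we have ${\rm Diff}=0$, and $\Sigma=g(\tilde F\cap\Exc(g))$ is a finite set. All curves contracted by $\tilde F\to S$ lie in $\Exc(g)$, so they have positive discrepancy. Thus $S$ is a terminal surface, i.e., it is smooth.

By Zariski's main theorem, $g$ is an isomorphism over each point of $S\setminus \Sigma$. At such a point $X$ is smooth, $\L$ is free and the $H_i$ meet transversally. The base locus of $\L$ lies in $S$, hence in $\Sigma$.

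\emph{Step 3: the points of $\Sigma$.} Let $x\in \Sigma$ and let $k$ be the Cartier index of $L$ at $x$. Let $\pi:X'\to X$ be the index one cover of $L$ over a small neighbourhood of $x$. It has degree $k$, it is \'etale off $x$, and $\pi^{-1}(x)$ is a single point $x'$. The variety $X'$ is klt, hence Cohen--Macaulay \cite[5.20, 5.22]{KM}. The divisors $\pi^*H_i$ are Cartier, so their scheme theoretic intersection $S'$ is a Cohen--Macaulay surface. It is smooth off $x'$, hence normal.

The finite map $S'\to S$ has degree $k$ and is \'etale off $x'$. Since $S$ is smooth, it is \'etale everywhere by purity of the branch locus. There is only one point over $x$, so $k=1$. Thus $L$ is Cartier at $x$, and the scheme $\bigcap H_i=S'$ is the smooth surface $S$. As $S$ is cut out by $n-2$ Cartier divisors, $X$ is smooth at $x$. \qed

\section{First steps in the proof of Theorem \ref{thm:main}}\label{sec:first}

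In this section and in the next one, $V$ is an R--variety and $X,\L,S,\phi$ are as in Theorem \ref{thm:red}. Since $L$ is big and $\rho(X/Y)=1$, the divisor $L$ is $\phi$--ample. We call $\dim (Y)=0$ the \emph{Fano case}.

\begin{proposition}\label{prop:fibred}
If we are not in the Fano case, then $V$ is fibred.
\end{proposition}

\begin{proof}
Let $Z$ be a general fibre of $\phi$, of dimension $k\leq n-1$, and set $\delta=L^k\cdot Z$. The variety $Z$ is terminal, $\L$ has no base points on it, and $-K_Z\equiv \tau L_{|Z}$ with $\tau>n-2\geq k-1$. Cutting with general members of $\L$ we get a chain $Z=Z_k\supset\dots\supset Z_1$ of terminal Fano varieties, with $-K_{Z_j}\equiv(\tau-k+j)L_{|Z_j}$. So $Z_1\cong\p^1$ and
\begin{equation}\label{eq:tau}
(\tau-k+1)\,\delta=2 .
\end{equation}
Since $h^1(\O_{Z_j})=0$ for all $j$, we have $h^0(Z,L_{|Z})=\delta+k$. The image of $Z$ by the finite map given by $|L_{|Z}|$ has then degree at least $\delta$. So this map is birational onto a variety of minimal degree. Such a variety is normal, hence the map is an isomorphism. The transform of $Z$ on $V$ is an external projection of this variety.

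Let $k\leq n-2$. Then $\tau-k+1>n-1-k\geq 1$, and \eqref{eq:tau} gives $\delta=1$ and $k=n-2$. So $Z$ is a linear space which meets $S$ in one point. Thus $Y$ is birational to $S$, and we are in case (i).

Let $k=n-1$. Then $Z_2$ is a smooth surface of minimal degree whose canonical class is proportional to the hyperplane class, so it is a plane, a quadric or the Veronese surface. By \cite{EH}, $Z$ is a linear space, a quadric or a Veronese cone. In the last two cases we get (ii) and (iii). In the first one, $\phi$ and a general pencil in $\L$ define a map to $Y\times \p^1$ as in (i).
\end{proof}

\section{The Fano case}\label{sec:fano}

Now $\rho(X)=1$, and $L$ and $-(K_X+(n-2)L)$ are ample. By adjunction $S$ is a Del Pezzo surface. We set $d=K_S^2$.

\subsection{General facts}

\begin{lemma}\label{lem:van}
For every Weil divisor $D$ on $X$ and $0<i<n$, one has $h^i(X,\O_X(D))=0$.
\end{lemma}

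\begin{proof}
If $D-K_X$ is ample, this is Kawamata--Viehweg vanishing for $\QQ$--Cartier Weil divisors on a klt variety \cite[Thm.~1-2-5]{KMM}. Otherwise $-D$ is ample, and the same theorem gives $h^{n-i}(X,\O_X(K_X-D))=0$. The sheaf $\O_X(D)$ is Cohen--Macaulay \cite[Cor.~5.25]{KM}, so we conclude by Serre duality.
\end{proof}

\begin{lemma}\label{lem:ring}
The group $\Cl(X)$ is generated by an ample class $A$. Write
$$
L\sim qA,\qquad -(K_X+(n-2)L)\sim sA,\qquad R=\bigoplus_{m\geq 0}H^0(X,\O_X(mA)).
$$
Then the equations $z_1,\ldots,z_{n-2}\in R_q$ of $S$ form a regular sequence in $R$, and $R/(z)=\bigoplus_m H^0(S,mA_{|S})$.
\end{lemma}

\begin{proof}
For any Weil divisor $D$, consider the Koszul complex of $z$, whose terms are sums of the sheaves $\O_X(D-jL)$ with $0\leq j\leq n-2$. It is a resolution of $\O_S(D)$, because $X$ is smooth along $S$ and off $S$ some $z_i$ is a unit. By Lemma \ref{lem:van} this resolution stays exact on global sections.

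If $D\equiv 0$, then $D_{|S}\sim 0$ because $S$ is rational. So $\O_X(D)$ has a non--zero section, and $D\sim 0$. As $X$ is $\QQ$--factorial with $\rho(X)=1$, the degree $D\cdot L^{n-1}$ then embeds $\Cl(X)$ in $\mathbb Z$. The other assertions follow by taking $D=mA$ for all $m$.
\end{proof}

We now use the hyperplane section principle (cf.\ \cite{Mo}). If $R/(z)=\CC[\xi]/(f_1,\ldots,f_c)$, where $\xi$ is a set of homogeneous generators, then, $z$ being a regular sequence,
\begin{equation}\label{eq:lift}
R=\CC[\xi,z]/(\Phi_1,\ldots,\Phi_c),\quad\text{with $\Phi_j$ homogeneous and } \Phi_j(\xi,0)=f_j(\xi).
\end{equation}
One has $-K_S=sA_{|S}$, so $1\leq s\leq 3$. If $s=1$, then $dq\geq 3$, because $\L$ is birational on $S$. Hence $X=\Proj(R)$ is of type $(d,q)$. If $s\geq 2$, then $(S,A_{|S})$ is a plane or a quadric. In all cases $|L|$ embeds $X$, and $V$ is a birational projection of $X$.

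We say that $X$ is \emph{trivial} if $z$ does not appear in the $\Phi_j$. Then $X$ is a cone over $S$, and $V$ is as in case (i).

\subsection{The case $s\geq 2$}
If $s=3$ there are no relations, so $X$ is trivial. If $s=2$, then $X$ is a hypersurface of degree $2$ in $\p(1^4,q^{n-2})$, and it is trivial for $q\geq 3$. For $q=1$, $V=X$ is a quadric, and a general pencil of hyperplane sections puts it in case (ii).

If $q=2$ and $X$ is not trivial, the equation eliminates one $z_i$. So $X=\p(1^4,2^{n-3})$ is a cone over the $2$--Veronese image of $\p^3$. Multiplying its coordinates $x_ix_j,z_k$ by $x_0$, and taking the $x_0z_k$ as new variables of weight $3$, we see that it is a birational projection of a cone over $U_{3,3}$.

\subsection{The case $s=1$, $d\geq 5$}
Here the $\xi_i$ have degree $1$ and the $f_j$ have degree $2$. So $X$ is trivial if $q\geq 3$.

It is also trivial if $q=2$. Indeed, if $z_1$, say, appears in some $\Phi_j$, then $R/(z_2,\ldots,z_{n-2})$ is generated in degree $1$. So its Hilbert series
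$$
\frac{1+(d-2)t+t^2}{(1-t)^3(1-t^2)}
$$
has no pole at $t=-1$, which forces $d=4$.

\begin{lemma}\label{lem:five}
If $q=1$, then $d=5$ and $X$ is a cone, with possibly empty vertex, over a linear section of $\mathbb G(1,4)$ of the expected dimension.
\end{lemma}

\begin{proof}
Write $X$ as a cone over a variety $X_1\subset \p^{m+d-2}$ of dimension $m$ and degree $d$, which is not a cone. Then $X_1$ is a general linear section of $X$, and $m\geq 2$ because $X$ is smooth in codimension $2$. Since $L$ generates $\Cl(X)$, all hyperplane sections of $X$, hence of $X_1$, are irreducible.

Assume $d\geq 6$. Suppose that $X_1$ has a singular point. As in \cite[Lemma 5.6]{CiFo}, the projection from this point is birational onto a variety of minimal degree $d-2\geq 4$. This is a scroll or a Veronese cone, so it is covered by divisors spanning a space of codimension at least $2$. A hyperplane containing a general one of them and a further general point gives a reducible hyperplane section of $X_1$, a contradiction.

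So $X_1$ is a smooth Del Pezzo variety. By \cite[Thm.~3.3.1]{IP} it is a surface, or $\p^1\times\p^1\times\p^1$, or $\p^2\times \p^2$ or its hyperplane section, or the $2$--Veronese image of $\p^3$ or its projection from one of its points. All of these have reducible hyperplane sections, again a contradiction.

Hence $d=5$. The ring $R$ is Gorenstein of codimension $3$, with the same graded Betti numbers as $R_S$. By \cite{BE} its ideal is generated by the $4\times 4$ Pfaffians of a $5\times 5$ skew--symmetric matrix of linear forms, and this is the assertion.
\end{proof}

\subsection{The case $s=1$, $d\leq 4$}
Let $e=6,4,3,2$ be the degree of the equations of $S$, for $d=1,2,3,4$. If $q>e$, then $X$ is trivial. For $(d,q)=(3,1),(4,1),(2,2),(1,3)$, formula \eqref{eq:lift} says that the varieties of type $(d,q)$ are exactly those in (iv1)--(iv4). There remain the eight pairs
$$
(1,4),\ (1,5),\ (1,6),\ (2,3),\ (2,4),\ (3,2),\ (3,3),\ (4,2),
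$$
for which $q\leq e<2q$.

\begin{lemma}\label{lem:univ}
For these pairs, $U_{d,q}$ is of type $(d,q)$. Every variety $X$ of type $(d,q)$ is a cone, with possibly empty vertex, over an integral linear section of $U_{d,q}$ of the expected dimension $\geq 2$.
\end{lemma}

\begin{proof}
Let $d\leq 3$, and let $u_j$ be the monomials of degree $e-q$ in $\xi$. Since $e<2q$, the equation of $X$ is $f(\xi)+\sum u_j\lambda_j(z)$, with the $\lambda_j$ linear. The monomials of degree $e$ in $\xi$ divisible by no $u_j$ are: $w^2$ for $(1,4)$; $y^3$ and $w^2$ for $(1,5)$; $y^2$ for $(2,3)$; and none otherwise. Let $f_0$ be their sum. They all appear in $f$, because $S$ avoids the singular points of the ambient space. After rescaling we have $f=f_0+\sum u_jh_j(\xi)$, with $\deg (h_j)=q$, and the equation of $X$ becomes
$$
f_0+\sum u_j\,\big(h_j(\xi)+\lambda_j(z)\big)=0 .
$$
On the other hand $U_{d,q}$ has equation $f_0+\sum u_jt_j=0$. (For $q=e$ this is $t_0=0$, which defines the weighted projective space in the table.) The elements $t_j-h_j$ cut out $S$ on it, so it is of type $(d,q)$.

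We may assume that the $\lambda_j$ span $\langle z_1,\ldots,z_k\rangle$. Then $X$ is a cone over the variety $X_1$ of dimension $k+2$ defined by the same equation in $\xi,z_1,\ldots,z_k$. The substitution $t_j\mapsto h_j+\lambda_j$ maps the ring of $U_{d,q}$ onto that of $X_1$. Its kernel is generated by the forms $\sum c_j(t_j-h_j)$ such that $\sum c_j\lambda_j=0$. These have degree $q$, so $X_1$ is a linear section of $U_{d,q}$ of the expected dimension.

For $(4,2)$ the equations of $X$ are $f_j(\xi)+\lambda_j(z)$, with $j=0,1$. The same argument applies with $h_j=f_j$ and $U_{4,2}=\{t_0=t_1=0\}\subset\p(1^5,2^2)$.
\end{proof}

We can now give the:

\begin{proof}[Proof of Theorem \ref{thm:main}]
An R--variety is in the list by Theorem \ref{thm:red}, Proposition \ref{prop:fibred} and the above analysis of the Fano case. Conversely, the varieties in (iv) and the $U_{d,q}$ are of type $(d,q)$, hence they are R--varieties, and we conclude by Lemma \ref{lem:stable}.
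\end{proof}

\begin{remark}\label{rem:three}
A non--trivial threefold of type $(1,4)$, $(1,5)$, $(2,3)$ or $(3,2)$ has an equation $f(\xi)+z\,u(\xi)=0$. Substituting $z=-f/u$ and multiplying by $u$, we see that it is a birational projection of $U_{1,6}$, $U_{2,4}$ or $U_{3,3}$, from a centre containing the curve $f=u=0$. This is why these types need not be listed for $n=3$, provided that projections from such centres are allowed.
\end{remark}

\section{Proof of Theorem \ref{thm:min}}\label{sec:min}

By a \emph{test variety} we mean one of the nine $U_{d,q}$, or a general member of dimension $n\geq 7$ of one of the four series.

\subsection{Properties of the test varieties}

\begin{lemma}\label{lem:test}
Let $V$ be a test variety of type $(d,q)$. Then the degree of every divisor on $V$ is a multiple of $dq$, and $V$ is neither fibred nor a cone.
\end{lemma}

\begin{proof}
Let $q=1$. Then $V$ is smooth, so it is not a cone. The Picard group of $\mathbb G(1,4)$ is generated by the hyperplane class, and $\mathbb G(1,4)$ contains no $\p^4$. In cases (iv1) and (iv2), the Lefschetz theorem shows that all subvarieties of codimension at most $3$ have degree divisible by $d$, whereas a fibred variety contains a $\p^{n-3}$ or a quadric of dimension $n-1$. The assertions follow.

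Let $q\geq 2$, and let $W$ be a general threefold section of $V$. It is one of $\p(1,1,2,3)$, $\p(1,1,1,2)$, $\p^3$, a smooth quadric, a general sextic in $\p(1,1,2,3,q)$ with $3\leq q\leq 5$, a general quartic in $\p(1,1,1,2,q)$ with $q=2,3$, or a general cubic in $\p(1^4,2)$. These are quasi--smooth, with $-K_W=\O_W(q+1)$. Their singular points are of types $\frac12(1,1,1)$, $\frac13(1,1,2)$, $\frac14(1,1,3)$, $\frac15(1,2,3)$, hence terminal. The affine cone over $W$ is a $4$--dimensional hypersurface with at most an isolated singularity, so it is factorial \cite[XI, Cor.~3.14]{Gr}. Thus $\Cl(W)$ is generated by $\O_W(1)$, which has degree $dq$. This proves the first assertion.

If $V$ is fibred, so is $W$. The general member of a covering family of rational curves on a desingularization of $W$ has anticanonical degree at least $2$. For lines this degree would be at most $1+\frac 1q$, because $W$ is terminal. So $W$ is not covered by lines, which excludes (i) and (ii). In case (iii) we would have $dq=4$, hence $d\leq 2$, and the fibres would cut on a general surface section $S$ a pencil of rational curves in $|-K_S|$. But for $d\leq 2$ the general member of any pencil in $|-K_S|$ is smooth of genus $1$.

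It remains to see that $V$ is not a cone. This is clear for $U_{4,2}$, and for the three threefolds, which are not covered by lines. In the other cases the ring $R$ of $V$ is defined by one equation $\Phi$, in variables of weight at most $q$. A vertex of $V$ gives a non--zero derivation of $R^{(q)}$ lowering the weight by $q$. It extends to $R$, because $R$ is normal and $\Spec (R)\to \Spec (R^{(q)})$ is \'etale off the locus, of codimension at least $2$, where all variables of weight $1$ vanish. For degree reasons, the extension is a constant linear combination of the partial derivatives in the variables of weight $q$, and it kills $\Phi$. But these partial derivatives of $\Phi$ are linearly independent.
\end{proof}

\subsection{The four series and the nine varieties}
Suppose that a test variety $V$ of type $(d,q)$ is a birational projection of a variety $X$ as in (iv) or (v), belonging to a pair $(d',q')\neq(d,q)$.

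The centre of a birational projection of a cone misses the vertex, so the image is again a cone. Hence $X$ is not a cone, and in case (v) we have $\dim (V)\leq \dim (U_{d',q'})$. Comparing degrees, we get $dq^2\leq d'q'^2$. Moreover $X$ is covered by divisors of degree at most $d'q'$: we saw this for varieties of type $(d',q')$, and it passes to special linear sections by taking limits of cycles. The same then holds for $V$, so $dq\leq d'q'$ by Lemma \ref{lem:test}. Going through the thirteen pairs, these three conditions leave only the following cases.
\medskip

(a) \emph{$V$ is as in (iv1) or (iv2), and $X$ is as in (iv3) or (iv4).} The fibres of the projection of $X$ to $\p^2$, or to $\p(1,1,2)$, are quadrics of dimension $n-2$. So $V$ contains subvarieties of codimension $2$ and degree at most $2$, against the Lefschetz theorem.
\medskip

(b) \emph{$V$ is as in (iv1) and $X$ is as in (iv2).} The centre is a smooth point of $X$. So $V$ contains a $\p^{n-1}$, which is impossible.
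\medskip

(c) \emph{$V=\mathbb G(1,4)$ and $X=U_{3,2}$.} The variety $X$ is the union of the $3$--spaces $\Pi_x$, for $x\in \p^3$, consisting of the points $(\lambda x_ix_j,t_k)$ with $\sum x_kt_k=0$. They form the subbundle $\O(-2)\oplus\Omega^1(1)$ of the trivial bundle on $\p^3$, so their Pl\"ucker coordinates are cubic forms in $x$. The projection maps the Pl\"ucker vector of $\Pi_x$ to a vector $P(x)$ of cubic forms, which vanishes exactly when $\Pi_x$ meets the centre.

The image of a general $\Pi_x$ is a $3$--space in $\mathbb G(1,4)$, so it is the set of lines through a point $\gamma(x)\in \p^4$. The map $\gamma$ has $3$--dimensional image, and is given by coprime forms of some degree $k\geq 1$. The Pl\"ucker coordinates of the $3$--space of lines through a point of $\p^4$ are cubic forms in that point, with no common zero. Hence $P(x)$ is proportional to a vector of coprime forms of degree $3k$. It follows that $k=1$, that $\gamma$ is a linear embedding, and that $P$ has no zero. So the centre misses $X$, and $\deg(V)=12$, a contradiction.

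\subsection{The fibred cases}
Take $k\geq 7$. Consider a cone over the $k$--Veronese image of $\p^2$; the product of $\p^1$ with a smooth quadric threefold, embedded by $\O(k,1)$; and $\p^1\times\p^2$, embedded by $\O(k,2)$. They have degree greater than $36$, so they do not come from (iv) or (v). On each of them, all lines and irreducible conics lie in the fibres of the obvious fibration. So they belong only to case (i), only to case (ii) and only to case (iii) respectively. This ends the proof of Theorem \ref{thm:min}. \qed

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
By Theorem \ref{thm:main}, $V$ is a birational projection of a variety $X$ as in (iv) or (v), so its degree and $r$ are bounded by the values in \eqref{eq:inv}. If $\deg(V)>25$, then $X$ comes from one of the three threefolds in the table. So $X$, hence $V$, is a cone with vertex of dimension at least $n-4$. If $V$ is not a cone, neither is $X$, and only the four series and the $U_{d,q}$ of dimension at least $n$ can occur. This gives the bounds and the cases of equality. They are attained by Lemma \ref{lem:test}.
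\end{proof}

\begin{remark}\label{rem:charp}
Over an algebraically closed field of characteristic $p>0$, let $m\geq 4$ be a power of $p$. Let $V\subset\p^{2n}$ be the closure of the set of points $(x_1,\ldots,x_n,x_1^m,\ldots,x_n^m)\in\mathbb A^{2n}$. It has degree $m^n>36$. It is not fibred, since its curves meeting $\mathbb A^{2n}$ have degree at least $m$. Its general surface section is irreducible by Bertini's theorem, and the affine part of this section is a coset of a smooth subgroup of $\mathbb G_a^n$. This subgroup is connected and unipotent, so the section is rational. Thus Theorem \ref{thm:main} fails in characteristic $p$, and the degree of the non--fibred varieties is unbounded.
\end{remark}

\section{Proof of Theorem \ref{thm:morin}}\label{sec:morin}

We denote by $W$ and $F$ threefold and surface sections of $V$, and also their preimages in $X_0$, which are smooth when the sections are general. Letting the given family vary with $W$, we get an irreducible family of pairs $(W,Q)$. Here $Q\subset W$ is a quadric, or a possibly projected Veronese surface, and we set $b=\deg (Q)\in\{2,4\}$.

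Fix a general point $x\in V$ and an irreducible component $\mathcal Q$ of the family of pairs with $x\in Q$. It dominates the family of threefold sections through $x$. Let $G\subset V$ be the irreducible variety swept out by the surfaces $Q$ of $\mathcal Q$. Take $(W,Q)\in\mathcal Q$ general and a general hyperplane section $F$ of $W$ through $x$. The surface $Q$ cuts on $F$ a rational curve $C$ of degree $b$, which is a general member of a covering family. So the normalization $\nu:\p^1\to C\subset F$ is free, and $c=-K_F\cdot C-2\geq 0$.

\begin{lemma}\label{lem:c}
One has $c=0$.
\end{lemma}

\begin{proof}
Suppose $c>0$. Then $C^2\geq c>0$, so $C$ is nef and big and $F$ is rational. Hence $h^0(F,K_F+L_0)$ is the genus of the curve sections, which is at least $2$. The moving part of $|K_F+L_0|$ meets $C$ positively, so $b-2-c=(K_F+L_0)\cdot C>0$. This forces $b=4$ and $c=1$. But then $C$ is the image of a conic under a rational map $\p^2\dashrightarrow W$ which is defined along this conic. So $K_F\cdot C=(K_W+L_0)\cdot C$ is even, a contradiction.
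\end{proof}

\begin{lemma}\label{lem:G}
One has $\dim (G)=n-1$.
\end{lemma}

\begin{proof}
Since $G$ meets a general threefold section through $x$ at least in a surface, $\dim(G)\geq n-1$.

By Lemma \ref{lem:c}, $\nu$ is an immersion in $F$ with trivial normal bundle. So its normal bundle $N$ in $X_0$ sits in an exact sequence
$$
0\longrightarrow \O_{\p^1}\longrightarrow N\longrightarrow \nu^*N_{F/X_0}=\O_{\p^1}(b)^{\oplus(n-2)}\longrightarrow 0 .
$$
The normal bundle of $\p^1$ in a desingularization of $Q$ lifts the summand $\nu^*N_{F/W}$ to $N$. Now move $(W,Q)$ in $\mathcal Q$, letting $W$ vary among all threefold sections containing $F$. The curve $C$ does not change, because $\nu$ has no deformations in $F$ passing through $x$. The summands $\nu^*N_{F/W}$ so obtained span $\nu^*N_{F/X_0}$, hence the sequence splits.

All sections of $N$ vanishing at the point over $x$ therefore lie in a subbundle of rank $n-2$. So the evaluation map of the family of all curves $C$ through $x$ has generic rank at most $n-1$. These curves sweep out $G$, and the assertion follows.
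\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morin}]
The surface $Q$ is a component of a general surface section of $G$ through $x$. It is smooth at $x$ and is not a plane, so $G$ is not a cone with vertex $x$. By Bertini's theorem this section is then irreducible and reduced off $x$, so it equals $Q$. Hence $\deg(G)=b$, and $G$ has multiplicity $1$ at $x$.

If $b=2$, then $G$ is a quadric. Let $b=4$. The general curve section of $G$ through the smooth point $x$ is rational, and it has the same geometric genus as the general curve section. So $G$ is an external projection of a variety of minimal degree $4$. This is not a scroll, since $Q$ is not covered by lines. Hence it is a Veronese cone.

Finally, $G$ depends rationally on the general triple $(W,Q,x)$, because such a triple lies on a unique component $\mathcal Q$. Fix $W$. By Tsen's theorem, the generic member of the given family has a dense set of points over the function field of the parameter curve. So we can choose a sufficiently general $x\in Q$ as a rational function of $Q$. We obtain a family of divisors $G$, parametrized by the same curve, with $G\cap W=Q$, and it sweeps out $V$.
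\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Al]{Al} V. Alexeev, \emph{General elephants of $\QQ$--Fano 3--folds}, Compositio Math. \textbf{91} (1994), 91--116.

\bibitem[An]{An} M. Andreatta, \emph{Minimal model program with scaling and adjunction theory}, Internat. J. Math. \textbf{24} (2013), 1350007.

\bibitem[AT]{AT} M. Andreatta, L. Tasin, \emph{Fano--Mori contractions of high length on projective varieties with terminal singularities}, Bull. Lond. Math. Soc. \textbf{46} (2014), 185--196.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[CF]{CF} F. Campana, H. Flenner, \emph{Projective threefolds containing a smooth rational surface with ample normal bundle}, J. Reine Angew. Math. \textbf{440} (1993), 77--98.

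\bibitem[CD]{CD} C. Ciliberto, T. Dedieu, \emph{Extensions of curves with high degree with respect to the genus}, \'Epijournal G\'eom. Alg\'ebrique, volume in honour of C. Voisin (2024), Art. 16.

\bibitem[CiFo]{CiFo} C. Ciliberto, C. Fontanari, \emph{On varieties whose general surface section has negative Kodaira dimension}, arXiv:2305.08730.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 3--13.

\bibitem[GP]{GP} F. J. Gallego, B. P. Purnaprajna, \emph{Some results on rational surfaces and Fano varieties}, J. Reine Angew. Math. \textbf{538} (2001), 25--55.

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North--Holland, 1968.

\bibitem[IP]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

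\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Me]{Me} M. Mella, \emph{$\sharp$--minimal models of uniruled 3--folds}, Math. Z. \textbf{242} (2002), 687--707.

\bibitem[Mo]{Mo} S. Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem[Sa]{Sa} T. Sano, \emph{Classification of non--Gorenstein $\QQ$--Fano $d$--folds of Fano index greater than $d-2$}, Nagoya Math. J. \textbf{142} (1996), 133--143.

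\end{thebibliography}

\end{document}
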